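# Complete Mixing within a Droplet by an Arbitrarily Small Jitter of Its Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A droplet can serve as a microreactor only if its contents are mixed quickly. Simulations by Chabreyrie et al. indicate that a periodic rotation of a translating droplet creates chaotic layers, which fill the droplet once the amplitude is large enough and look alike for sinusoidal and triangular waveforms. We prove that no amplitude threshold is needed if the amplitude and frequency fluctuate randomly from cycle to cycle, however slightly and however rarely. For every nominal amplitude and frequency, and every waveform whose mean or first moment is nonzero, the whole droplet is almost surely mixed exponentially fast. The rate is uniform in the molecular diffusivity, and the mixing time is of order $\log \mathrm{Pe}$, which no rotation can improve. The result holds exactly when the rotation axis is neither parallel nor perpendicular to the translation. For those two orientations the mixing time is of order $\mathrm{Pe}$.

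## 1. Introduction

Reagents carried by a microscopic droplet meet slowly unless the internal flow is chaotic. Without stirring across streamlines, the time needed is proportional to the Péclet number $\mathrm{Pe}$. Chaotic advection in droplets has therefore been studied for steady flows [4, 5] and for modulated ones [6, 7].

Chabreyrie, Vainchtein, Chandre, Singh and Aubry [1, 2] added a periodic rigid rotation to a translating droplet. Their Liouvillian sections show chaotic layers whose position is set by the frequency and whose size is set by the amplitude $\epsilon$. Complete mixing appears near $\epsilon=0.2$, and two waveforms give similar pictures. The orientation of the axis was examined in [3]. These findings are numerical, and they give no mixing rate.

Aperiodic stirring has long been used to remove unmixed islands [8, 9]. Exponential mixing has been proved for stochastic flows [10], for stochastic Navier–Stokes flows [11, 12], and for random shear, cellular, spherical and vortex flows [13–17]. Bounds uniform in the diffusivity are given in [12, 14, 18]. All these results concern domains without boundary. For switching between two flows in general domains, [19] obtains mixing controllability without a rate.

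A droplet raises two further difficulties. First, its surface is invariant, and boundaries can destroy exponential mixing [20]. Here nearby particles on the surface approach each other on average, so the uniform stretching used in the works above fails. Second, only two scalar parameters can be varied, and we allow them to vary only in an arbitrarily small window.

In this paper we prove complete exponential mixing of the droplet under these constraints. To our knowledge this is the first such proof for a droplet flow. We follow the two-particle scheme of [10–13]. We also use Furstenberg's entropy inequality [21], the rank arguments of Nagano and Krener [22, 23], and the average Lyapunov functions of persistence theory [24]. The main new step is an estimate, uniform in the diffusivity, which shows that repulsion from the surface outweighs contraction along it.

Section 2 describes the system and states the result. Section 3 proves it, by controlling in turn the particle positions, the stretching, the diffusion and the mixing rate.

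## 2. Physical system

### 2.1 Flow equations and assumptions

We use the Stokes flow of [1]. Let $B$ be the closed unit ball, $B^\circ$ its interior and $S$ the unit sphere. For $a,c\in\mathbb R^3$ put
$$U_a(x)=(1-2|x|^2)a+(a\cdot x)x,\qquad R_c(x)=c\times x,\qquad h(x)=1-|x|^2 .$$
These fields are divergence free, and they are tangent to $S$ because
$$x\cdot U_a(x)=h(x)\,a\cdot x,\qquad x\cdot R_c(x)=0. \tag{1}$$

Let $e$ and $n$ be unit vectors along the translation and the rotation axis. The $k$th cycle has amplitude $\epsilon_k$, frequency $\omega_k$ and duration $\tau_k=2\pi/\omega_k$. With $t_k=\tau_1+\dots+\tau_k$, the velocity is
$$u(t,x)=U_e(x)+\epsilon_k\,w\!\left(\frac{t-t_{k-1}}{\tau_k}\right)R_n(x),\qquad t_{k-1}\le t<t_k. \tag{2}$$
For constant $(\epsilon_k,\omega_k)$, $e=(0,0,1)$ and $n=(1,0,1)/\sqrt2$, this is the flow of [1]. We make two assumptions.

**(H1)** The waveform $w$ is bounded and piecewise continuous on $[0,1]$, and $\int_0^1w\,ds$ and $\int_0^1 s\,w\,ds$ are not both zero.

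**(H2)** The pairs $(\epsilon_k,\omega_k)$ are independent and identically distributed. Their law has compact support in $\mathbb R\times(0,\infty)$ and a nonzero absolutely continuous part.

Both waveforms of [1] satisfy (H1), and so does $\sin 2\pi s$. For an example of (H2), fix nominal values $(\epsilon_*,\omega_*)$ and a small $\delta>0$. In each cycle use them exactly with probability $1-\delta$, and otherwise draw a point uniformly within distance $\delta$ of them.

The deviation $\theta$ of a concentration from its mean satisfies
$$\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad \kappa\,\partial_r\theta|_S=0,\qquad \int_B\theta=0, \tag{3}$$
where $\kappa=1/\mathrm{Pe}\ge0$. Write $\theta(t)=\Theta_\kappa(t)\theta_0$. Let $\|\cdot\|$ be the $L^2$ norm, let $\|\theta\|_{H^1}=\|\nabla\theta\|$, and let $H^{-1}$ be the dual norm, which is the usual mix-norm. The mixing time is
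$$t_{\rm mix}(\kappa)=\inf\{t:\ \|\Theta_\kappa(t)\|_{L^2\to L^2}\le 1/2\}.$$

Testing (3) with $\theta$ and with $-\Delta\theta$ gives
$$\|\theta(t)\|^2+2\kappa\int_0^t\|\nabla\theta\|^2=\|\theta_0\|^2,\qquad \|\nabla\theta(t)\|\le e^{L_0(t-s)}\|\nabla\theta(s)\|\quad(s\le t). \tag{4}$$
Here $L_0=\max_B|DU_e|$. The rotation does not contribute, since $DR_n$ is antisymmetric. The adjoint equation has the reversed velocity and obeys the same estimates.

### 2.2 Non-mixing case

The following elementary bounds show what can be hoped for.

**Proposition.** *Let the rotation rate be any bounded function of time, and let $\kappa>0$ be small. For every axis, $t_{\rm mix}\ge c\log(1/\kappa)$. If $n$ is parallel or perpendicular to $e$, then $c/\kappa\le t_{\rm mix}\le C/\kappa$.*

*Proof.* For fixed $\theta_0\in H^1$, (4) gives $\|\theta_0\|^2-\|\theta(t)\|^2\le\kappa L_0^{-1}e^{2L_0t}\|\nabla\theta_0\|^2$. This proves the first claim. The upper bound $C/\kappa$ follows from (4) and Poincaré's inequality.

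By (1), $\dot h=-2(e\cdot x)h$ along trajectories. Hence the flow conserves $I=|e\times x|^2h$ if $n\parallel e$, and $I=(n\cdot x)^2h$ if $n\perp e$. Let $\theta_0$ be $I$ minus its mean. Then $\frac{d}{dt}\langle\theta,\theta_0\rangle=-\kappa\langle\nabla\theta,\nabla I\rangle$, and (4) yields
$$\langle\theta(t),\theta_0\rangle\ge\|\theta_0\|^2-\sqrt{\kappa t/2}\,\|\nabla I\|\,\|\theta_0\|.$$
Thus $t_{\rm mix}\ge c/\kappa$. ∎

### 2.3 Mixing case

From now on the axis is *oblique*: $n\cdot e\ne0$ and $n\times e\neq0$.

**Theorem.** *Assume (H1) and (H2). There are deterministic constants $\gamma,\kappa_0,c,C>0$ with the following properties.*

*(a) For each $\kappa\in[0,\kappa_0]$ there is a random variable $D_\kappa$, with $\mathbb E D_\kappa^2\le C$, such that almost surely, for all $t\ge0$ and all mean-zero $\theta_0$,*
$$\|\theta(t)\|_{H^{-1}}\le D_\kappa e^{-\gamma t}\|\theta_0\|_{H^1}, \tag{5}$$
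*and, if $\kappa>0$,*
$$\|\theta(t)\|\le D_\kappa\,\kappa^{-1}e^{-\gamma t}\|\theta_0\|. \tag{6}$$

*(b) For almost every realization of the rotation, and for all sufficiently small $\kappa>0$ simultaneously,*
$$c\log(1/\kappa)\le t_{\rm mix}(\kappa)\le C\log(1/\kappa).$$

For $\kappa=0$, (5) and the density of $H^1$ in $L^2$ show that almost surely every measurable blob of dye becomes equidistributed in $B$. In particular, no island of positive volume survives.

For the proof we rescale time so that each cycle lasts one unit. Put $p_k=(\tau_k,\eta_k)$ with $\eta_k=\epsilon_k\tau_k$, and let $\mu$ be the law of $p_k$. It has compact support, on which $0<\tau_-\le\tau\le\tau_+$, and an absolutely continuous part of mass $\alpha>0$. In the new time $s$ the velocity is
$$b(s,x)=\tau\,U_e(x)+\eta\,w(s\bmod 1)R_n(x),$$
where $(\tau,\eta)$ are the parameters of the current cycle. Fix $L\ge1$ bounding $|b|$, $|Db|$ and $2\tau_+$. Let $\Phi_s$ be the flow and $J_s=D\Phi_s$. By (1),
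$$h(\Phi_sx)=A_s(x)h(x),\qquad A_s(x)=\exp\Big(-2\int_0^s\tau\,e\cdot\Phi_r(x)\,dr\Big). \tag{7}$$
We have $|\log A_s|\le Ls$ and $|J_s^{\pm1}|\le e^{Ls}$.

Let $F_p$ be the map over one cycle. It is defined for **all** $p\in\mathbb R^2$, and it is real analytic in $(p,x)$ because $b$ is polynomial in these variables. It acts on three manifolds:

- the surface $S$;
- the space $B^\circ\times S$ of positions and directions, by $(x,v)\mapsto(F_px,\,DF_pv/|DF_pv|)$;
- the space of pairs $M=\{(x,y)\in B^\circ\times B^\circ:x\ne y\}$.

Molecular diffusion is represented by the reflected process [25]
$$dX=b(s,X)\,ds+\sqrt{2\kappa\tau}\,dW-X\,d\ell,\qquad X_0=x, \tag{8}$$
where $\ell$ increases only when $X\in S$. Let $Y$ start at $y$, with the same $b$ and an independent Brownian motion $W'$. At integer times $(X,Y)$ is a Markov chain, whose kernel we call $P_\kappa$. Its state space is $B\times B$ for $\kappa>0$ and $M$ for $\kappa=0$. Since (3) is the forward equation of (8), every bounded $g$ satisfies
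$$\mathbb E\langle\theta(t_k),g\rangle^2=\iint\theta_0(x)\theta_0(y)\,P_\kappa^k(g\otimes g)(x,y)\,dx\,dy. \tag{9}$$

## 3. Generation and control of complete mixing

### 3.1 Control of the positions

Let $\mathcal X$ be the set of vector fields $\partial_\tau F_p$ and $\partial_\eta F_p$, taken at those $p\in\mathbb R^2$ for which $F_p$ is the identity. Let $\mathfrak g$ be the Lie algebra generated by $\mathcal X$. Such $p$ lie outside the support of $\mu$. Analyticity will carry the information they give into the support.

**Lemma 1.** *For every point $z$ of any of the three manifolds, the map $(p_1,\dots,p_6)\mapsto F_{p_6}\cdots F_{p_1}z$ is a submersion at Lebesgue-almost every point of $\mathbb R^{12}$.*

*Proof. Step 1: fields in $\mathfrak g$.* Put $T_{q,c}=q(|x|^2)R_c$ for a polynomial $q$, and use the bracket $[X,Y]=DY\,X-DX\,Y$. Direct computation gives
$$[U_a,R_c]=U_{c\times a},\qquad [U_a,U_c]=(6|x|^2-5)R_{a\times c},\qquad [T_{q,c},T_{\tilde q,d}]=-T_{q\tilde q,\,c\times d}, \tag{10}$$
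$$[U_a,T_{q,c}]=2q'(|x|^2)\,h\,(a\cdot x)R_c+q(|x|^2)U_{c\times a}. \tag{11}$$

Because the axis is oblique, $e$, $n\times e$ and $n\times(n\times e)$ form a basis of $\mathbb R^3$. If $\int w\ne0$, differentiation at $p=0$ gives $U_e,R_n\in\mathfrak g$. By (10), every $U_a$ is then in $\mathfrak g$.

If $\int w=0$, then $F_{(0,\eta)}$ is the identity for every $\eta$. Let $w_1(s)=\int_0^sw$, and let $\mathrm{Rot}$ denote rotation about $n$. Passing to the rotating frame gives
$$\partial_\tau F_{(0,\eta)}=U_{a(\eta)},\qquad a(\eta)=\int_0^1\mathrm{Rot}(-\eta w_1(s))\,e\,ds .$$
The vectors $a(0),a'(0),a''(0)$ are nonzero multiples of the three basis vectors, since $\int w_1=-\int sw\ne0$ and $\int w_1^2>0$. So again every $U_a$ is in $\mathfrak g$.

By (10), $\mathfrak g$ also contains $T_{q,c}$ for every $c$ and every polynomial $q$ with $q(5/6)=0$. All $q$ below satisfy this condition.

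*Step 2: $\mathfrak g$ spans the tangent space at generic points.* On $S$, the fields $U_a=-a+(a\cdot x)x$ span every tangent plane.

Next let $x\in B^\circ$ with $|x|^2\notin\{0,5/6\}$, and take $q(|x|^2)=1$. The values $T_{q,c}(x)$ span $x^\perp$. The scalar product of (11) with $x$ is $h\,(c\times a)\cdot x$, which is nonzero for suitable $a,c$. Together these fields span $\mathbb R^3$ at $x$.

Suppose $(x,y)\in M$ and the four numbers $|x|^2,|y|^2,0,5/6$ are distinct. We may also give $q$ a double zero at $|y|^2$, and then these fields vanish at $y$. Exchanging $x$ and $y$ gives full rank at $(x,y)$.

Suppose $(x,v)\in B^\circ\times S$ with $x\cdot v\neq0$ and $|x|^2\ne5/6$. The preceding fields supply all directions in $x$. Now take $q(|x|^2)=0$ and $q'(|x|^2)=1$. Then $T_{q,c}(x)=0$, while the vectors $DT_{q,c}(x)v=2(x\cdot v)\,c\times x$ span $x^\perp$. This plane is complementary to $v$, so the rank is again full.

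*Step 3: $\mathfrak g$ spans everywhere.* For $X,Y\in\mathfrak g$, the vector $(De^{tX}(z))^{-1}Y(e^{tX}z)$ is analytic in $t$. Its derivatives at $t=0$ are iterated brackets evaluated at $z$. Hence the rank of $\mathfrak g$ at $z$ is at least its rank at $e^{tX}z$ (cf. [22]). It therefore suffices to move any point into the generic set. By (1), a short flow of $U_a$ removes each exceptional equality:

- for $x=0$, take any $a\neq0$;
- for $|x|^2=5/6$, take $a=x$;
- for $|x|=|y|$, take $a=x-y$, so that $|x|^2-|y|^2$ has derivative $2h|x-y|^2>0$;
- for $x\cdot v=0$, take $a=v$, so that $x\cdot v$ has derivative $h>0$.

The same choices apply to $y$. Short flows preserve the inequalities already obtained.

*Step 4: the rank of the end-point map.* We argue as in [23]. Suppose the maximal rank of $(p_1,\dots,p_j)\mapsto F_{p_j}\cdots F_{p_1}z$ is less than the dimension. Near a point of maximal rank, the image is a submanifold $\Sigma$ of positive codimension. Some field of $\mathcal X$ is not tangent to $\Sigma$ somewhere, since otherwise all of $\mathfrak g$ would be tangent to it. Appending the corresponding parameter $p_{j+1}$ raises the rank. Appending a cycle never lowers the rank, so six cycles give full rank at some point. The minors are analytic, so the rank is full almost everywhere. ∎

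Let $d_{TV}\in[0,1]$ be the total variation distance, and put $\delta_k=(1-\alpha^6)^{\lfloor k/6\rfloor}$ for $k\ge6$.

**Lemma 2.** *(i) For $\kappa=0$, on each of the three manifolds and from any starting point, the singular part of the law after $k$ cycles has mass at most $\delta_k$. In particular, every stationary probability measure is absolutely continuous.*

*(ii) If $z_j\to z$ in $M$ and $0\le\kappa_j\to0$, then*
$$\limsup_j d_{TV}\big(P_{\kappa_j}^k(z_j,\cdot),P_0^k(z,\cdot)\big)\le\delta_k .$$

*Proof.* We use a standard fact. If $\Psi$ is a $C^1$ map that is a submersion almost everywhere, it sends a measure with a compactly supported density to an absolutely continuous measure. If moreover $\Psi_j\to\Psi$ in $C^1$ near the support, the image measures converge in total variation. To see this, approximate the density in $L^1$ by a finite sum of continuous functions, each supported in a small ball where $\Psi$, completed by some of the coordinates, is a diffeomorphism. The same then holds for $\Psi_j$ with $j$ large, and the change of variables formula applies.

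Draw each $p_i$ by first choosing between the absolutely continuous and singular parts of $\mu$. Except with probability $\delta_k$, six consecutive parameters come from the absolutely continuous part. Condition on these choices, on all parameters outside the first such block, and on the Brownian paths. Lemma 1 then gives (i).

For (ii), (7) keeps the noiseless paths at a positive distance from $S$, uniformly over compact parameter sets. So no reflection occurs when $j$ is large. Equation (8) is then an integral equation with a continuous forcing that tends to zero together with its $p$-derivatives. The end-point maps therefore converge in $C^1$. Apply the fact above and integrate over the conditioning. ∎

Let $\pi$ be normalized volume on $M$. It is invariant under $P_0$.

**Lemma 3.** *$d_{TV}(P_0^k(z,\cdot),\pi)\to0$ as $k\to\infty$, uniformly on compact subsets of $M$.*

*Proof.* Otherwise there are $k_j\to\infty$, $z_j\to z\in M$ and continuous $|\varphi_j|\le1$ with $P_0^{k_j}\varphi_j(z_j)-\pi(\varphi_j)\ge c>0$. By Lemma 2(ii) and the Arzelà–Ascoli theorem, we may assume that $P_0^{k_j-k}\varphi_j\to g_k$ locally uniformly for every $k$. Then $g_k=P_0g_{k+1}$, the family $(g_k)$ is equicontinuous by Lemma 2(ii), and $g_0$ is not constant.

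Start the chain $Z$ with law $\pi$. The variances $\mathrm{Var}_\pi g_k$ are nondecreasing and bounded, so
$$\mathbb E\big(g_{k+6}(Z_6)-g_k(Z_0)\big)^2=\mathrm{Var}_\pi g_{k+6}-\mathrm{Var}_\pi g_k\longrightarrow0 .$$
Along a subsequence, $g_k\to f$ and $g_{k+6}\to\tilde f$ locally uniformly. Then $\tilde f(Z_6)=f(Z_0)$ almost surely. By continuity this holds for every deterministic starting point $z$.

The law of $Z_6$ has a nonzero absolutely continuous part, so the level set $\{\tilde f=f(z)\}$ has positive volume. Only countably many level sets can have positive volume. Thus $f$ has countable range, and it is constant because $M$ is connected. By monotonicity all the variances vanish. Hence $g_0$ is constant, a contradiction. ∎

### 3.2 Control of the stretching

**Lemma 4.** *There are $\lambda,\lambda'>0$ such that, with $K=12L/\lambda$ and for all large integers $N$,*
$$\mathbb E\log A_N(x)\ge\tfrac34\lambda N\quad(x\in S),\qquad \mathbb E\log A_N(x)\ge-\tfrac14\lambda N\quad(x\in B), \tag{12}$$
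$$\mathbb E\big[\log|J_N(x)v|+2K\log A_N(x)\big]\ge\lambda'N\quad(x\in B,\ v\in S). \tag{13}$$

The first inequality says that the surface repels on average. On $S$ the flow is conformal and multiplies tangent lengths by $A_N^{-1/2}$. So (13) would be false without its second term.

*Proof.* For a stationary probability measure $\nu$, let $\langle\cdot\rangle_\nu$ denote the integral against $\nu\otimes\mu$. We first note:

(∗) If $g$ is finite $\nu$-almost everywhere and $(g\circ F_p-g)_+$ is integrable, then $\langle g\circ F_p-g\rangle_\nu=0$.

This is clear for bounded $g$. In general, truncate $g$ to $[-m,m]$ and apply monotone convergence to the positive and negative parts of the difference.

*Step 1: an entropy inequality* (cf. [21]). Let $\nu$ be stationary on $S$ or on $B^\circ\times S$. By Lemma 2 it has a density $\rho$. Let $\mathcal J_p$ be the Jacobian of $F_p$ on that manifold. Since $\det J_1=1$, we have $\mathcal J_p=1/A_1$ on $S$ and $\mathcal J_p=|J_1v|^{-3}$ on $B^\circ\times S$.

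Put $r=(\rho\circ F_p)\mathcal J_p/\rho$. Then $r>0$ almost surely and $\langle r\rangle_\nu\le1$. Since $\log r\le r-1$ and $\log\mathcal J_p$ is bounded, (∗) applies to $\log\rho$ and gives
$$\langle\log\mathcal J_p\rangle_\nu=\langle\log r\rangle_\nu\le0 .$$
Equality forces $r=1$ almost surely, which means that $F_p$ preserves $\nu$ for $\mu$-almost every $p$.

Suppose equality holds. For a polynomial $\varphi$, the function $p\mapsto\int\varphi\circ F_p\,d\nu$ is analytic, and it is constant on a set of positive Lebesgue measure. So every $F_p$, $p\in\mathbb R^2$, preserves $\nu$. Differentiating gives $\int X\varphi\,d\nu=0$ for all smooth $\varphi$ and all $X\in\mathcal X$. This identity passes to brackets, so $\nu$ is invariant under the flow of every field in $\mathfrak g$.

On $S$ this is impossible, because the flow of $U_e$ takes every point except $e$ towards $-e$. On $B^\circ\times S$, consider the flow of $(6|x|^2-5)R_e$. At time $t$ it multiplies the length of $v$ by
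$$\sigma_t=|v+12t\,(x\cdot v)\,e\times x|,$$
which tends to infinity almost everywhere. Invariance says that the value of $\rho$ at the image point is $\sigma_t^3\rho(x,v)$. But the law of this value under $\nu$ is independent of $t$, so it cannot tend to infinity. We conclude that
$$\langle\log A_1\rangle_\nu>0\ \text{ on }S,\qquad \langle\log|J_1v|\rangle_\nu>0\ \text{ on }B^\circ\times S. \tag{14}$$

*Step 2: uniformity.* For a Feller kernel $P$ on a compact space and a continuous function $f$,
$$\liminf_{N\to\infty}\ \min_z\frac1N\sum_{k<N}P^kf(z)\ge\min_{\nu\ \rm stationary}\nu(f). \tag{15}$$
Indeed, limits of the averaged laws are stationary. The minimum on the right is attained, by weak compactness.

Let $\lambda$ be the minimum of $\langle\log A_1\rangle_\nu$ over stationary measures on $S$. It is positive by (14). A stationary measure on $B$, or on $B\times S$, is a convex combination of two stationary measures, carried by $\{x\in S\}$ and $\{x\in B^\circ\}$.

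For the interior measure, (7) and (∗) with $g=\log h$ give $\langle\log A_1\rangle_\nu=0$. Thus (15) gives (12). The mean of $\log|J_1v|+2K\log A_1$ is positive for the interior measure by (14). For the surface measure it is at least $-L+2K\lambda>0$. Thus (15) gives (13). ∎

### 3.3 Control of the diffusion

We regularize the two small quantities at the diffusive scale:
$$h_\kappa(x)=h(x)+\sqrt\kappa,\qquad d_\kappa(x,y)=|x-y|+\sqrt\kappa .$$
In the next lemma the parameters $p_1,\dots,p_N$ are fixed in the support of $\mu$, and $\mathbb E_W$ averages over the Brownian motions. The constant $C_0$ is **independent of $N$**, while $C_N$ may depend on it. All constants and thresholds are uniform in the parameters and the starting points.

**Lemma 5.** *(i) There is a random variable $\Lambda\geq0$, with $\mathbb E_We^\Lambda\le6e^{2LN}$, that bounds the absolute changes of $\log h_\kappa(X)$, $\log h_\kappa(Y)$ and $\log d_\kappa(X,Y)$ between times $0$ and $N$.*

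*(ii) If $\kappa$ is small enough, depending on $N$, then*
$$\mathbb E_W\log h_\kappa(X_N)\ge\log h_\kappa(x)+\log A_N(x)-C_0 .$$

*(iii) Let $h(x),h(y)\ge h_*>0$, and write $y-x=|y-x|v$ with $v\in S$. If $\kappa$ and $|x-y|$ are small enough, depending on $N$ and $h_*$, then*
$$\mathbb E_W\log d_\kappa(X_N,Y_N)\ge\log d_\kappa(x,y)+\log|J_N(x)v|-C_0 .$$

*Proof.* For $\kappa=0$ the claims follow from (7) and Taylor's formula. Let $\kappa>0$. Write $x_s=\Phi_sx$ and $X_s=x_s+\sqrt\kappa\,\xi_s$, and define $\xi_s'$ in the same way for $Y$.

(i) Apply Itô's formula to $|X_s-x_s|^2$. The reflection term is nonpositive, because $(X_s-x_s)\cdot X_s\ge0$ when $X_s\in S$. Gronwall's inequality gives
$$\mathbb E_W|\xi_s|^2\le6\tau_+\int_0^se^{2Lr}dr\le\tfrac32e^{2Ls}.$$
The noiseless flow changes $h_\kappa$ and $d_\kappa$ by factors between $e^{-LN}$ and $e^{LN}$. So we can take $\Lambda=LN+\log(1+2|\xi_N|+2|\xi'_N|)$.

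For (ii) and (iii), define respectively
$$Q=\frac{h_\kappa(X_N)}{A_N(x)h_\kappa(x)},\qquad Q=\frac{d_\kappa(X_N,Y_N)}{|J_N(x)v|\,d_\kappa(x,y)} .$$
By (i) and Markov's inequality, $\mathbb P_W(Q\le r)\le C_Nr$. Also $\mathbb E_W(-\log Q)_+=\int_0^1\mathbb P_W(Q\le r)\,dr/r$. By dominated convergence, it suffices to prove for each fixed $r\in(0,1)$ that
$$\mathbb P_W(Q\le r)\le C_0r+o(1), \tag{16}$$
uniformly as $\kappa\to0$ in (ii), and as $\kappa+|x-y|\to0$ in (iii). We use the elementary bound, valid for a standard Gaussian $G$, $m\in\mathbb R$, $\sigma\geq0$ and $r>0$,
$$\mathbb P\big(|m+\sigma G|\le r\max(|m|,\sigma)\big)\le Cr\qquad(\max(|m|,\sigma)>0). \tag{17}$$

(ii) Let $g_s=h(X_s)/A_s(x)$. Itô's formula gives
$$g_s=h(x)+\sqrt\kappa\,\mathcal M_s+\mathcal E_s+2\int_0^sA_r^{-1}d\ell,\qquad \mathcal M_s=-2\int_0^sA_r^{-1}\sqrt{2\tau}\,x_r\cdot dW,$$
$$\mathcal E_s=-\int_0^sA_r^{-1}\big[2\tau\sqrt\kappa\,(e\cdot\xi_r)h(X_r)+6\kappa\tau\big]dr-2\kappa\int_0^sA_r^{-1}\sqrt{2\tau}\,\xi_r\cdot dW .$$
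We have $h(X_r)\le e^{LN}h(x)+2\sqrt\kappa|\xi_r|$. The moment bound on $\xi$ and Doob's inequality then give
$$\mathbb E_W\sup_{s\le N}|\mathcal E_s|\le C_N\sqrt\kappa\,h_\kappa(x).$$

The process $g$ is nonnegative, and $\ell$ increases only when $g=0$. So $g$ is the Skorokhod reflection at $0$ of $h(x)+\sqrt\kappa\mathcal M+\mathcal E$. Reflection is 2-Lipschitz in the supremum norm, and $\mathcal M$ is a deterministic time change of Brownian motion. Therefore $g_N$ differs by $o(h_\kappa(x))$, in probability, from a variable distributed as $|h(x)+\sigma G|$, where
$$\sigma^2=8\kappa\int_0^N\tau A_s^{-2}|x_s|^2ds .$$
If $h(x)\le\sqrt\kappa\le1/2$, then $|x_s|\ge1/2$ for $s\le1/(5L)$. Hence $\sigma\ge c\sqrt\kappa$, with $c$ independent of $N$. In every case, then, $h_\kappa(x)\le C_0\max(h(x),\sigma)$. Since $Q\ge g_N/h_\kappa(x)$, (17) proves (16).

(iii) By (7), both noiseless paths stay in $\{h\ge h_*e^{-LN}\}$. Up to the first reflection, Gronwall's inequality bounds $|\xi_s|$ by $e^{LN}\sup_{r\le N}|\int_0^r\sqrt{2\tau}\,dW|$, and likewise for $\xi'$. So with probability $1-o(1)$ neither particle is reflected before time $N$.

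Linearize (8) about the two paths, and use $J_s(y)=J_s(x)+o(1)$. With $J_s=J_s(x)$, this gives, in probability,
$$Y_N-X_N=J_N\big(y-x+\sqrt\kappa\,\Gamma\big)+o(d_\kappa(x,y)),\qquad \Gamma=\int_0^NJ_s^{-1}\sqrt{2\tau}\,d(W'-W).$$
The vector $\Gamma$ is a centered Gaussian. The interval $[0,1]$ alone shows that its covariance is at least $4\tau_-e^{-2L}$ times the identity.

Project the main term on $\hat v=J_Nv/|J_Nv|$. The result is Gaussian with mean $|y-x|\,|J_Nv|$. Its standard deviation is at least $c\sqrt\kappa\,|J_N^T\hat v|\ge c\sqrt\kappa\,|J_Nv|$, with $c$ independent of $N$. Again (17) proves (16). ∎

Now put
$$H_\kappa(x,y)=-\log d_\kappa(x,y)-K\log h_\kappa(x)-K\log h_\kappa(y),\qquad V_\kappa=e^{\beta H_\kappa}.$$

**Lemma 6.** *There are $N$, $\beta>0$, $\vartheta\in(0,1)$ and $C_1$ such that $V_0\in L^2(B\times B)$ and, for all small $\kappa\ge0$,*
$$P_\kappa^NV_\kappa\le\vartheta V_\kappa+C_1 .$$

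*Proof.* Let $\Delta H$ be the change of $H_\kappa$ over $N$ cycles. Choose $N$ so large that Lemma 4 holds and
$$-LN+2+2KC_0\le-1,\qquad-\lambda'N+1+(1+2K)C_0\le-1 .$$
By (12) and continuity, there is $h_*>0$ such that $\mathbb E\log A_N(x)\ge\lambda N/2$ whenever $h(x)\le h_*$.

*One particle is near the surface:* $\min(h(x),h(y))\le h_*$. Lemma 5(i) and Jensen's inequality give $\mathbb E\Lambda\le2LN+2$. By Lemma 5(ii) and (12), for small $\kappa$,
$$\mathbb E\Delta H\le2LN+2-K\big(\tfrac12\lambda N-\tfrac14\lambda N-2C_0\big)=-LN+2+2KC_0\le-1 .$$

*The particles are near each other:* $h(x),h(y)>h_*$ and $|x-y|\le d_*$. Choose $d_*$ so small that Lemma 5(iii) applies and $K|\log A_N(x)-\log A_N(y)|\le1$. By Lemma 5(ii), (iii) and (13), for small $\kappa$,
$$\mathbb E\Delta H\le-\lambda'N+1+(1+2K)C_0\le-1 .$$

We always have $|\Delta H|\le(1+2K)\Lambda$. In both cases above, Taylor's formula therefore gives
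$$\mathbb Ee^{\beta\Delta H}\le1-\beta+C_N\beta^2\le1-\beta/2=:\vartheta$$
for small $\beta$. At all remaining points, $V_\kappa$ and $\mathbb Ee^{\beta\Delta H}$ are bounded uniformly in $\kappa$, which gives $C_1$. Finally, $V_0\in L^2$ by the Cauchy–Schwarz inequality once $4\beta K<1$ and $4\beta<3$. ∎

### 3.4 Control of the mixing rate

*Proof of the Theorem. Step 1: two particles forget their initial positions.* Let $C_2=C_1/(1-\vartheta)$ and $R_*=4C_2/(1-\vartheta)$. For every $m\ge1$, the kernel $\mathcal Q=P_\kappa^{Nm}$ satisfies $\mathcal QV_\kappa\le\vartheta V_\kappa+C_2$.

On $\{V_\kappa\le R_*\}$, the quantities $h_\kappa(x)$, $h_\kappa(y)$ and $d_\kappa(x,y)$ are bounded below. For small $\kappa$ this set therefore lies in a fixed compact set $\mathcal K\subset M$. By Lemma 3, choose $m$ so that $\delta_{Nm}\le1/16$ and $d_{TV}(P_0^{Nm}(z,\cdot),\pi)\le1/8$ on $\mathcal K$. Lemma 2(ii) and compactness then give $\kappa_0\in(0,1)$ such that, for $\kappa\le\kappa_0$,
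$$d_{TV}(\mathcal Q(z,\cdot),\pi)\le1/4\qquad(z\in\mathcal K).$$

We apply the Hairer–Mattingly proof of Harris' theorem [26]. For $z\neq z'$ put $\mathsf v=V_\kappa(z)+V_\kappa(z')$ and $\mathsf d(z,z')=2+\mathsf v/(4C_2)$, and put $\mathsf d(z,z)=0$. Couple $\mathcal Q(z,\cdot)$ and $\mathcal Q(z',\cdot)$ maximally.

- If $\mathsf v\le R_*$, the coupled points differ with probability at most $1/2$. The expected new distance is at most $\frac32+\vartheta\mathsf v/(4C_2)$.
- If $\mathsf v>R_*$, the expected new distance is at most $2+\frac{1+\vartheta}2\,\mathsf v/(4C_2)$.

In both cases $\mathsf d$ contracts by a factor less than one that is independent of $\kappa$. Fix $z'\in M$. Since $0<c\le V_\kappa\le V_0$, iteration gives
$$|P_\kappa^k\varphi(z)-P_\kappa^k\varphi(z')|\le Ce^{-\gamma_1k}\|\varphi\|_\infty V_0(z),$$
with $C,\gamma_1>0$ independent of $\kappa$. In (9), the constant $P_\kappa^k(g\otimes g)(z')$ contributes nothing, because $\theta_0$ has mean zero. Since $V_0\in L^2$, we obtain
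$$\mathbb E\langle\theta(t_k),g\rangle^2\le Ce^{-\gamma_1k}\|\theta_0\|^2\|g\|_\infty^2. \tag{18}$$

*Step 2: almost sure mixing.* Let $\phi_j$ be the nonconstant orthonormal Neumann eigenfunctions of $B$, with eigenvalues $\zeta_j\asymp j^{2/3}$. The embedding $H^2\subset L^\infty$ gives $\|\phi_j\|_\infty\le C\zeta_j$. Since $\sum\zeta_j^{-2}<\infty$, (18) shows that
$$\mathcal D^2=\sum_{k\ge0}e^{\gamma_1k/2}\sum_{i,j}\zeta_i^{-2}\zeta_j^{-4}\langle\Theta_\kappa(t_k)\phi_i,\phi_j\rangle^2$$
has expectation bounded uniformly in $\kappa$.

Define $\mathcal H^s$ by the squared norm $\sum\zeta_j^s\langle\theta,\phi_j\rangle^2$, so that $\mathcal H^{\pm1}=H^{\pm1}$. The Hilbert–Schmidt bound gives $\|\Theta_\kappa(t_k)\|_{\mathcal H^2\to\mathcal H^{-4}}\le\mathcal De^{-\gamma_1k/4}$. Interpolating with $\|\Theta_\kappa\|_{L^2\to L^2}\le1$ yields
$$\|\Theta_\kappa(t_k)\|_{\mathcal H^{1/2}\to H^{-1}}\le\mathcal D^{1/4}e^{-\gamma_1k/16}.$$
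By (4) for the adjoint equation, the $H^{-1}$ norm grows by at most $e^{L_0\tau_+}$ within a cycle. This proves (5), with $\gamma=\gamma_1/(16\tau_+)$.

*Step 3: decay in $L^2$.* By (4), evolution over a time between $\tau_-$ and $\tau_+$ maps $L^2$ to $H^1$ with norm at most $C\kappa^{-1/2}$. By duality, it maps $H^{-1}$ to $L^2$ with the same bound. Use the first bound on $[0,t_1]$ and the second on $[t-\tau_-,t]$. In between, use (5) for the shifted sequence $p_2,p_3,\dots$ For $t<t_1+\tau_-$, use $\|\theta(t)\|\le\|\theta_0\|$ instead. After enlarging $D_\kappa$, this proves (6).

*Step 4: all diffusivities at once.* Let $\theta$ and $\theta'$ solve (3) with the same datum and diffusivities $\kappa,\kappa'>0$. The energy estimate for their difference is
$$\frac{d}{dt}\|\theta-\theta'\|^2\le\frac{(\kappa-\kappa')^2}{2\kappa}\|\nabla\theta'\|^2 .$$
With (4), it gives for all $t$
$$\|\Theta_\kappa(t)-\Theta_{\kappa'}(t)\|_{L^2\to L^2}\le\frac{|\kappa-\kappa'|}{2\sqrt{\kappa\kappa'}}. \tag{19}$$
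Let $\kappa_j=2^{-j/2}\kappa_0$. By the Borel–Cantelli lemma, almost surely $D_{\kappa_j}\le1/\kappa_j$ for all large $j$. By (6), $\Theta_{\kappa_j}(t)$ then has norm at most $1/4$ at $t=\gamma^{-1}\log(4/\kappa_j^2)$. For $\kappa\in[\kappa_{j+1},\kappa_j]$ and $\kappa'=\kappa_j$, the right side of (19) is less than $1/4$. This proves the upper bound in (b). The Proposition gives the lower bound. ∎

## 4. Conclusions

We have shown that an arbitrarily weak oblique rotation mixes a translating droplet completely and exponentially fast, provided its amplitude and frequency carry some jitter. This removes the amplitude threshold seen in the periodic simulations of [1–3], and it extends the comparison of two waveforms in [1] to every waveform satisfying (H1). The mixing time drops from order $\mathrm{Pe}$ to the optimal order $\log\mathrm{Pe}$, and the condition on the axis is necessary as well as sufficient.

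Two consequences concern the design of devices. First, the signal need not be generated at random during operation. For a given $\mathrm{Pe}$, one can record $O(\log\mathrm{Pe})$ cycles of a typical realization and repeat them. The resulting periodic signal at least halves every concentration fluctuation, in $L^2$, in each period. Repeated random sequences on surfaces are studied in [27]. Second, under (H2) the localized mixing proposed in [1] for making inhomogeneous particles can only be transient, even without molecular diffusion. The pattern must be fixed before it is homogenized.

The theorem does not cover the jitter-free forcing of [1], and it does not determine the position or width of its resonant layers. The proof also gives no numerical value for $\gamma$. Finding how $\gamma$ depends on the amplitude and on the size of the jitter remains open.
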